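\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{{\rm Le}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ti}{T_{ign}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Combustion fronts in porous media]{Stability and instability of combustion fronts in hydraulically resistant porous media for general Lewis numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling fronts in the full three-component model of combustion in hydraulically resistant porous media. Earlier stability results concern two singular reductions of this model and locate the eigenvalues numerically. Here the Lewis number is not fixed, and all proofs are analytic. For every Lewis number and small thermal diffusivity, we give an explicit condition on the kinetics under which all fronts are spectrally stable in a weighted space, and another under which all fronts have an unstable eigenvalue. For every Lewis number and every thermal diffusivity, the fronts are spectrally stable when the ignition temperature is low. For every thermal diffusivity, and every Lewis number at or above the special value studied before, they have a positive eigenvalue when the Zeldovich number is large. In the spectrally stable regimes, the fronts are orbitally stable in the weighted norm on the nonlinear level.
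\end{abstract}

\maketitle

\section{Introduction}

Brailovsky, Goldshtein, Shreiber and Sivashinsky \cite{BGSS} described the burning of a gas inside a highly resistant porous matrix by the system
\begin{equation}\label{phys}
\begin{aligned}
T_t-(1-\gamma^{-1})P_t&=\epsilon T_{xx}+YF(T),\\
P_t-T_t&=P_{xx},\\
Y_t&=\epsilon\,\Le^{-1}Y_{xx}-\gamma YF(T).
\end{aligned}
\end{equation}
The unknowns are the temperature $T$, the pressure $P$ and the fuel concentration $Y$. The parameter $\gamma>1$ is the ratio of specific heats, $\Le$ is the Lewis number, and $\epsilon$ measures thermal diffusion against the diffusion of pressure. The rate $F$ vanishes below an ignition temperature $\Ti$. A front is a traveling wave that connects the burnt state $(T,P,Y)=(1,1,0)$ to the fresh state $(0,0,1)$.

Existence and uniqueness of the front for $\epsilon=0$ are proved in \cite{Dkh,GKS}. Fronts with $\epsilon>0$ and their limit as $\epsilon\to0$ are treated in \cite{GR,GGJ}; see also the review \cite{Gordon}.

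Ghazaryan, Lafortune and McLarnan investigated the stability of these fronts for $\epsilon=0$ in \cite{GLM1}, and for $\epsilon>0$ and one special Lewis number $\Le_*$ in \cite{GLM2}. In both cases one equation decouples. They confined the unstable eigenvalues to a bounded set and searched that set by computing the Evans function. Where no such eigenvalue was found, they deduced that the instability is only convective. Other Lewis numbers are posed as an open question in \cite{GLM2}. The study of the model continues in \cite{GLL}, and a formal asymptotic reduction to a free-interface problem is given in \cite{GKaS}. To our knowledge, neither the absence nor the presence of unstable eigenvalues has been established for \eqref{phys} without numerical computation. Analytic results are available for the classical two-component flame model, for instance at high activation energy \cite{Terman} and for stepwise kinetics \cite{BLZ}.

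As in \cite{GLM1,GLM2}, the cut-off is smoothed. We take
\begin{equation}\label{F}
F(T)=F_0(T)H_\delta(T),\qquad H_\delta(T)=H\Big(\frac{T-\Ti}{2\delta}\Big).
\end{equation}
Here $F_0$ is smooth, positive and nondecreasing on $[0,\infty)$. The function $H$ is smooth and nondecreasing, vanishes exactly on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. The main example is the Arrhenius rate
\begin{equation}\label{arr}
F_0(T)=\exp\Big(Z\,\frac{T-h}{\sigma+(1-\sigma)T}\Big),\qquad Z>0,\quad 0<\sigma<1,
\end{equation}
where $h\approx1-\gamma^{-1}$ is defined in Section \ref{s:model}. For this rate our results are as follows. Spectral stability refers to an exponentially weighted space.

\begin{itemize}
\item Suppose $hZ\le\sigma$, $\Ti\le\sigma h/30$, and $\delta$ is small. Then, for every Lewis number, all fronts are spectrally stable once $\epsilon$ is small (Theorem \ref{T:stable}).
\item For every $\epsilon>0$, $\Le$ and $Z$, all fronts are spectrally stable if $\Ti$ and $\delta/\Ti$ are small (Theorem \ref{T:low}).
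\item For every $\epsilon$, all fronts with $\Le\ge\Le_*$ have a positive eigenvalue if $Z$ exceeds an explicit bound. If $\sigma\Ti Z\ge10^5$ and $\epsilon$ is small, an unstable eigenvalue exists for every Lewis number (Theorem \ref{T:unstable}).
\item In the first two regimes, the nonlinear conclusion of \cite{GLM2} holds with no spectral hypothesis (Theorem \ref{T:nl}).
\end{itemize}

The proofs eliminate the heat equations and study a nonlocal equation for the fuel. We divide its solution by the derivative of the front, a classical device for scalar equations \cite{Sattinger}. The new step is to multiply this derivative by an exponential factor adapted to the spectral parameter. One choice of the factor gives a barrier for all complex eigenvalues. Another gives a subsolution, to which the Krein--Rutman theorem applies.

\section{Diagonal form of the model}\label{s:model}

Let $D_+$ be the larger root of $D^2-\gamma(1+\epsilon)D+\gamma\epsilon=0$, and put
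\[
\eps=\frac{\gamma\epsilon}{D_+^2},\qquad h=\frac{1-D_+^{-1}}{1-\eps},\qquad \Le_*=\frac{D_+}{\gamma},\qquad d=\eps\,\frac{\Le_*}{\Le}.
\]
After a linear change of the unknowns and a rescaling of $x$ and $t$ \cite{Gordon,GLM2}, System \eqref{phys} reads
\begin{equation}\label{sys}
\begin{aligned}
u_t&=u_{xx}+yF(T),\\
v_t&=\eps v_{xx}+yF(T),\qquad T=hu+(1-h)v,\\
y_t&=d\,y_{xx}-yF(T).
\end{aligned}
\end{equation}
The case of \cite{GLM1} is $\eps=d=0$, and that of \cite{GLM2} is $d=\eps$. As $\epsilon\to0$ with $\Le$ fixed, $(\eps,d)\to(0,0)$, $h\to1-\gamma^{-1}$ and $\Le_*\to1$. We treat
\[
0<h<1,\qquad 0\le\eps<1,\qquad d\ge0,\qquad 0<\Ti<h
\]
as independent parameters. Our conditions on the kinetics involve
\[
\cZ(T)=F_0'(T)/F_0(T).
\]
For \eqref{arr}, $\cZ(T)=Z(\sigma+(1-\sigma)h)/(\sigma+(1-\sigma)T)^2$.

\section{Front Solution}

For a front of speed $c>0$ we use the coordinate $s=c(ct-x)$, which increases toward the burnt gas, and the time $c^2t$. Set
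\[
a=c^{-2},\qquad f=aF(T),\qquad \omega=yf,\qquad \eta=1-y,\qquad g=\eta'.
\]
A front is a solution of $u'-u''=v'-\eps v''=\eta'-d\eta''=\omega$ with $y>0$ such that $u,v,\eta$ tend to $0$ at $-\infty$ and to $1$ at $+\infty$. One integration gives
\begin{equation}\label{ode}
u-u'=v-\eps v'=\eta-d\eta'=z,\qquad z'=\omega,
\end{equation}
where an equation with zero diffusivity is algebraic.

For each $a>0$, the equilibrium $u=v=\eta=z=1$ of \eqref{ode} is hyperbolic and has a one-dimensional stable manifold. Consider its branch with $y>0$. Let $\zeta=1-z$ and
\[
A_D\phi(s)=\int_0^\infty e^{-\tau}\phi(s+D\tau)\,d\tau=(1-D\partial_s)^{-1}\phi(s).
\]
Along the branch,
\[
\zeta=\int_s^\infty\omega,\qquad 1-u=A_1\zeta,\qquad 1-v=A_\eps\zeta,\qquad y=A_d\zeta.
\]
These functions remain positive and monotone as $s$ decreases. Hence the branch exists on $\R$, $T<1$, $T'\ge hu'>0$, and $f$ is nondecreasing. The branch is a front exactly when $\zeta_-:=\zeta(-\infty)$ equals $1$. If $T$ attains $\Ti$, we translate so that $T(0)=\Ti$. Otherwise $\zeta_-\le1-\Ti$.

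\begin{lemma}\label{L:rate}
The decay rate $\varrho=g/y$ is nondecreasing, and
\[
f\le\varrho+d\varrho^2,\qquad \varrho\le aF(1).
\]
\end{lemma}

\begin{proof}
If $d=0$, then $\varrho=f$. If $d>0$, then $\varrho>0$ and $d\varrho'=\varrho+d\varrho^2-f$. If the right side were negative at some point, it would keep decreasing, because $f$ is nondecreasing. Then $\varrho$ would reach zero, which is impossible. So $\varrho'\ge0$. The limit of $\varrho$ at $+\infty$ solves $\varrho+d\varrho^2=aF(1)$.
\end{proof}

\begin{lemma}\label{L:speed}
The branch has the following properties.
\begin{enumerate}
\item $\zeta_-\le(1-\Ti)(1+aF(1))$.
\item If $\zeta_-\le1$ and $\Ti<T_1<h$, then $aF(T_1)\le\varrho_1+d\varrho_1^2$, where $\varrho_1=1/\log(h/T_1)$.
\item If $\zeta_-\ge1$, then $T'(s)\ge h\Ti e^{-aF(1)s}$ for $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $T(0)=\Ti$, so that $\zeta(0)=\zeta_-$. Since $y\le\zeta$, we have $\zeta'\ge-aF(1)\zeta$. Since $A_\eps\zeta\ge A_1\zeta$,
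\begin{equation}\label{ign}
1-\Ti\ge A_1\zeta(0)\ge\frac{\zeta_-}{1+aF(1)}.
\end{equation}

In (2), $\omega$ is integrable, so $T(-\infty)\le\Ti$ and $T(s_1)=T_1$ for some $s_1$. As $v\ge0$, we have $A_1\zeta(s_1)\ge1-T_1/h$. On the other hand, $\zeta=y-dy'=y(1+d\varrho)$, and Lemma \ref{L:rate} gives
\[
\int_{s_1}^\infty\zeta\le y(s_1)\Big(\frac1{\varrho(s_1)}+d\Big)\le\frac1{\varrho(s_1)}.
\]
Together with $\zeta\le1$, this implies $A_1\zeta(s_1)\le1-e^{-1/\varrho(s_1)}$. Thus $\varrho(s_1)\le\varrho_1$, and Lemma \ref{L:rate} gives (2).

In (3), $u'(0)=\zeta_--A_1\zeta(0)\ge\Ti$ by \eqref{ign}. Also $\omega(s+\tau)\ge e^{-aF(1)s}\omega(\tau)$ for $s,\tau\ge0$. It remains to use $u'=A_1\omega$.
\end{proof}

The next lemma is in the spirit of \cite{GR,GGJ}. We prove it because we need it for all $(\eps,d)$.

\begin{lemma}\label{L:exist}
A front exists for all parameter values. If $(\eps_j,d_j)\to(0,0)$, any corresponding sequence of fronts has a subsequence whose speeds and profiles converge, uniformly on $\R$, to those of a front with $\eps=d=0$.
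\end{lemma}

\begin{proof}
Consider branches with $\zeta_-\ge1$ and with $a$ and $d$ bounded. By Lemma \ref{L:speed}, $a$ is bounded away from zero, $\zeta$ is uniformly bounded and Lipschitz, and $T(1)-\Ti$ has a positive lower bound. By Lemma \ref{L:rate}, $\zeta$ decays at a uniform exponential rate on $[1,\infty)$. These functions $\zeta$ therefore form a precompact set for uniform convergence.

The set $\{a:\zeta_->1\}$ is open. By Lemma \ref{L:speed} it contains all large $a$ and no small $a$. At its infimum we have $\zeta_-\le1$ by openness and $\zeta_-\ge1$ by compactness, so there is a front.

For the second claim, $a_j$ is bounded by Lemma \ref{L:speed}(2). We pass to the limit using compactness and $\|A_D\zeta-\zeta\|_\infty\le D\|\zeta'\|_\infty$.
\end{proof}

Uniqueness is not needed, since our theorems apply to every front.

\section{Linearization}

Let $X=(p_1,p_2,q)$ be a perturbation of $(u,v,\eta)$, and put $V=ayF'(T)\ge0$ and $\mathbf e=(1,1,1)^{\top}$. The linearization about a front is
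\begin{equation}\label{L}
\begin{gathered}
\cL X=\operatorname{diag}(1,\eps,d)X''-X'+\mathbf e\,r(X),\\
r(X)=V\big(hp_1+(1-h)p_2\big)-fq.
\end{gathered}
\end{equation}
Both $V$ and $f$ vanish for $s\le0$, and $V$ decays exponentially at $+\infty$. We work in the space $L^2_\alpha$ with norm $\|e^{-\alpha s}X\|_{L^2}$, where
\[
0<\alpha\le\frac1{2\max\{1,d\}}.
\]
The derivative of the front lies in the kernel of $\cL$. We call the front \emph{spectrally stable} if the spectrum of $\cL$ in $\{\re\lambda\ge0\}$ consists of an algebraically simple eigenvalue at $0$.

\subsection{Essential spectrum}

For $D\in\{1,\eps,d\}$, the operator $G_D(\lambda)=(\lambda+\partial_s-D\partial_s^2)^{-1}$ acts on $L^2_\alpha$ as the Fourier multiplier
\begin{equation}\label{symbol}
\big(\lambda+(\alpha+il)-D(\alpha+il)^2\big)^{-1},\qquad l\in\R.
\end{equation}
It is bounded for $\re\lambda>-\alpha/2$. Following the Birman--Schwinger principle, define $\cG=\operatorname{diag}(G_1,G_\eps,G_d)$ and
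\[
\cB(\lambda)=I+fG_d-V\big(hG_1+(1-h)G_\eps\big).
\]
Then $\lambda-\cL$ is invertible exactly when $\cB(\lambda)$ is, and
\begin{equation}\label{res}
(\lambda-\cL)^{-1}=\cG+\cG\,\mathbf e\,\cB(\lambda)^{-1}\,r\,\cG.
\end{equation}
The operator $I+fG_d$ is invertible because $f\ge0$. The operators $VG_D$ are compact, and $\cB(\lambda)\to I$ as $\lambda\to+\infty$. By the analytic Fredholm theorem, the spectrum of $\cL$ in $\{\re\lambda>-\alpha/2\}$ consists of isolated eigenvalues of finite multiplicity.

For $\re\lambda\ge0$, the limiting systems at $\pm\infty$ have no spatial exponent with real part in $(0,1/\max\{1,d\})$. The eigenvalues in that half-plane and their generalized eigenfunctions are therefore independent of $\alpha$. Without the weight, the essential spectrum touches the imaginary axis.

\subsection{The point spectrum}

For $D>0$ put
\[
\Gamma=\sqrt{1+4D\lambda},\qquad \nu=\frac{\Gamma-1}2,\qquad m=\frac{\nu^2}{\Gamma}.
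\]
The convolution kernel of $G_D$ is $\Gamma^{-1}e^{(1+\nu)s/D}$ for $s<0$ and $\Gamma^{-1}e^{-\nu s/D}$ for $s>0$. Since $D\lambda=\nu+\nu^2$, the operator $S_D=(\lambda+\partial_s)G_D$ is
\begin{equation}\label{S}
S_Dq(s)=\frac{1+m}D\int_0^\infty e^{-(1+\nu)\tau/D}q(s+\tau)\,d\tau
+\frac mD\int_0^\infty e^{-\nu\tau/D}q(s-\tau)\,d\tau.
\end{equation}

The next lemma controls the singular limit of small diffusivities. A counterpart for the classical flame model was obtained by other methods in \cite{GJ}.

\begin{lemma}\label{L:limit}
Let $(\eps_j,d_j)\to(0,0)$, and let the corresponding fronts converge as in Lemma \ref{L:exist}. If the limiting front is spectrally stable, so is the $j$-th front for large $j$. If the limiting front has an eigenvalue with positive real part, so does the $j$-th front for large $j$.
\end{lemma}

\begin{proof}
Take $\alpha=1/2$ and $\Omega=\{\re\lambda\ge-1/8\}$. The coefficients $f$ and $V$ converge uniformly. By \eqref{symbol}, $G_D(\lambda)\to G_0(\lambda)$ in norm as $D\to0$, locally uniformly in $\Omega$. By \eqref{res}, the resolvents converge in norm on compact subsets of $\Omega$ that avoid the limiting spectrum. Hence the Riesz projections converge in norm, and their ranks are eventually constant. Since $0$ is an eigenvalue for every $j$, it remains to bound the eigenvalues in $\Omega$ uniformly in $j$.

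Let $X$ be an eigenfunction with $\lambda\in\Omega$, and let $r=r(X)\ne0$. The operators $\bar G_D=G_D(-1/8)$ preserve positivity. Kato's inequality and $f\ge0$ give
\[
|p_2|\le\bar G_{\eps_j}|r|,\qquad |q|\le\bar G_{d_j}\big(V|p_1|+V|p_2|\big).
\]
Therefore
\[
|r|\le(I+f\bar G_{d_j})V|p_1|+N_j|r|,\qquad N_j=(I+f\bar G_{d_j})V\bar G_{\eps_j}.
\]
The operators $N_j$ converge in norm to the compact operator $N=(I+f\bar G_0)V\bar G_0$. Here $\bar G_0\phi(s)=\int_{-\infty}^se^{(s-\tau)/8}\phi(\tau)\,d\tau$. An eigenfunction of $N$ with nonzero eigenvalue vanishes for $s\le0$, and then everywhere by Gronwall's inequality. So $N$ has spectral radius zero, and $\sum_n\|N_j^n\|$ is bounded for large $j$. Since $p_1=G_1r$,
\[
\|r\|\le C\|p_1\|\le\frac{C\|r\|}{|\lambda+1/4|},
\]
with $C$ independent of $j$. This is the required bound.
\end{proof}

The proofs of Lemmas \ref{L:exist} and \ref{L:limit} are unchanged if $h$ and $F$ also depend on $j$ and converge, $F$ in $C^1$. They therefore cover the limit $\epsilon\to0$ in \eqref{phys} with $\gamma$ and $\Le$ fixed.

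\section{Linear Stability}

\subsection{Small diffusivities}

The three lemmas of this subsection concern $\eps=d=0$. In that case $v=z=\eta$ and $g=\omega$. Put
\[
w=u'=u-\eta=A_1g,\qquad R=f-(1-h)V,\qquad \chi=\frac{hF'(T)}{F(T)}\quad(s>0).
\]
Then $hV=\chi g$ and $g'=(\chi w-R)g$. The function $\phi=g\exp\int_0^sR$ satisfies
\[
\phi'=\chi w\phi,\qquad \phi(0)=0.
\]
It is bounded, since $\chi w$ is integrable at $+\infty$.

Let $X$ be an eigenfunction with $\re\lambda\ge0$. Then $(\lambda+\partial_s)(p_2-q)=0$, so $p_2=q$. Writing $p=p_1$, we have
\begin{equation}\label{pq}
p=G_1r=S_1q,\qquad q'+(\lambda+R)q=hVp,\qquad q=0\ \text{ for }s\le0.
\end{equation}
Since $\alpha$ may be taken small, $Vp$ is integrable. Hence $q$ and $r$ are integrable, and $p$ is bounded. For $s>0$, the quotient $b=q/g$ solves
\begin{equation}\label{b}
b'+(\lambda+\chi w)b=\chi p.
\end{equation}
As $\phi b\to0$ at $s=0$,
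\[
b(s)=\frac1{\phi(s)}\int_0^se^{-\lambda(s-\tau)}\,\frac{p(\tau)}{w(\tau)}\,\phi'(\tau)\,d\tau.
\]
So $b$ extends continuously to $s=0$, with $b(0)=p(0)/w(0)$. By \eqref{b}, it grows at most linearly at $+\infty$.

We first treat $\lambda=0$; compare \cite{GLSS} for gasless combustion.

\begin{lemma}\label{L:zero}
The eigenvalue $0$ is algebraically simple.
\end{lemma}

\begin{proof}
An element of the kernel has $q=0$ and $p=Ce^s$ for $s\le0$, so the kernel is one-dimensional. Suppose that $\cL X=(w,g,g)$. Again $p_2=q$, and $q=0$ for $s\le0$. Subtracting the third equation from the first and integrating gives $p'-p+q=w$. The third equation gives $b'=\chi(p-wb)-1$. Since $w'=w-g$, it follows that
\[
\big(\phi e^{-s}(p-wb)\big)'=2\phi e^{-s}w>0\qquad(s>0).
\]
The function being differentiated vanishes at $s=0$. It also vanishes at $+\infty$, because $p$ and $q$ are $O(e^{\alpha s})$ and $w/g\le1/f$. This is a contradiction.
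\end{proof}

We call the interval on which $\Ti\le T\le\Ti+2\delta$ the ignition layer. Since $hu(0)=\Ti$, in this layer and for small $\delta$ we have
\begin{equation}\label{layer}
hu\le\Ti+2\delta,\qquad \eta\le\frac{2\delta}{1-h},\qquad w\ge\frac{\Ti}{2h}.
\end{equation}

\begin{lemma}\label{L:high}
There is a constant $C_0$, independent of small $\delta$, such that $|1+4\lambda|^{1/2}\le C_0$ for all eigenvalues with $\re\lambda\ge0$.
\end{lemma}

\begin{proof}
Write $V=\cZ\omega+ayF_0H_\delta'$. By \eqref{layer}, $T'\ge\Ti/2$ in the ignition layer, so
\[
\Lambda:=\int V\,ds\le\max_{[\Ti,1]}\cZ+\frac{2aF_0(1)}{\Ti}.
\]
By Lemma \ref{L:speed}(2), this bound is uniform in small $\delta$. From \eqref{pq},
\[
|q|'\le-f|q|+V(|p|+|q|).
\]
Gronwall's inequality gives $|p|+|q|\le e^\Lambda\|p\|_\infty$, and integration gives $\int f|q|\le\Lambda e^\Lambda\|p\|_\infty$. Hence $\|r\|_{L^1}\le2\Lambda e^\Lambda\|p\|_\infty$. The kernel of $G_1$ is bounded by $|\Gamma|^{-1}$, so $|\Gamma|\le2\Lambda e^\Lambda$.
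\end{proof}

We now construct the barrier. Given $k>0$ and $\mu\ge1$ with $\mu u(0)\le1/30$, set
\[
\theta=\min\{1,\mu u\},\qquad B(s)=\exp\Big(k\int_0^s\theta\Big),
\]
\[
\Psi(s)=\frac1{w(s)B(s)}\int_0^\infty e^{-(1+k)\tau}(gB)(s+\tau)\,d\tau,\qquad s\ge0.
\]

\begin{lemma}\label{L:barrier}
We have $\Psi\le1$ on $[0,\infty)$, and $\Psi\le(1+0.72k)^{-1}$ wherever $\theta\le1/28$.
\end{lemma}

\begin{proof}
The first bound follows from $B(s+\tau)\le e^{k\tau}B(s)$ and $w=A_1g$.

Since $\varrho=f$ is nondecreasing, $1-u=A_1y\le y/(1+f)$. Thus $w=y-(1-u)\ge g/(1+f)$, and
\begin{equation}\label{hazard}
\frac gw\le1+f\le\frac1{1-u}\le\frac1{1-\theta}\qquad\text{where }\theta<1.
\end{equation}
Differentiation gives $\Psi'=(g/w)(\Psi-1)+k(1-\theta)\Psi$. So $\Upsilon=\Psi^{-1}-1\ge0$ satisfies
\[
\Upsilon'=(1+\Upsilon)\Big(\frac gw\,\Upsilon-k(1-\theta)\Big).
\]
Let $\Phi(\theta)=1-\theta+2\theta\log\theta$. This function decreases on $(0,1/2]$, with $\Phi(1/28)>0.72$ and $\Phi(1/2)<0$. Moreover,
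\begin{equation}\label{Phi}
(1-\theta)\big(\theta\Phi'(\theta)+1-\theta\big)-\Phi(\theta)=-2\theta^2\log\theta>0.
\end{equation}
Let $s_0>0$ be the first zero of $\Phi(\theta(s))$. On $[0,s_0]$ we have $0<\theta'=\mu w\le\theta$. At any point of this interval where $\Upsilon<k\Phi(\theta)$, \eqref{hazard} and \eqref{Phi} give
\[
\Upsilon'<k\theta\Phi'(\theta)\le\big(k\Phi(\theta)\big)'.
\]
The inequality $\Upsilon<k\Phi(\theta)$ would then persist up to $s_0$, contradicting $\Upsilon\ge0$. Hence $\Upsilon\ge k\Phi(\theta)$ on $[0,s_0]$, which proves the second bound.
\end{proof}

\begin{theorem}\label{T:stable}
Assume that
\begin{equation}\label{stab}
\min\{T,h\}\,\cZ(T)\le1\ \text{ on }[\Ti,1],\qquad
\Ti\max\Big\{\frac1h,\ \max_{[\Ti,1]}\cZ\Big\}\le\frac1{30}.
\end{equation}
Then for every sufficiently small $\delta>0$ there is $\eps_0>0$ such that all fronts with $0\le\eps\le\eps_0$ and $0\le d\le\eps_0$ are spectrally stable.
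\end{theorem}

\begin{proof}
By Lemmas \ref{L:exist} and \ref{L:limit}, it suffices to treat $\eps=d=0$. By Lemma \ref{L:zero}, we only have to exclude an eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$.

For such $\lambda$, take $D=1$ in \eqref{S} and put $k=\re\nu$. Then $k>0$, and $(\operatorname{Im}\nu)^2\le k+k^2$ because $\lambda=\nu+\nu^2$. Therefore
\[
|\nu|^2\le k(1+2k),\qquad 1+2k\le|\Gamma|\le\sqrt{1+8k+8k^2}.
\]
In particular $|m|\le k$. Next,
\[
|1+m|=\frac{|1+\nu|^2}{|\Gamma|}=\frac14\Big(|\Gamma|+\frac{3+4k}{|\Gamma|}\Big)
\]
is convex in $|\Gamma|$. Its values at the two endpoints are $1+k^2/(1+2k)$ and $(1+3k+2k^2)/\sqrt{1+8k+8k^2}$. Both are at most $1+k/\sqrt2$, the second by squaring and comparing coefficients. Thus
\begin{equation}\label{m}
|m|\le k,\qquad |1+m|\le1+k/\sqrt2.
\end{equation}

Use the barrier with this $k$ and with $\mu=\max\{1,h\max_{[\Ti,1]}\cZ\}$. By \eqref{stab}, $\mu u(0)\le1/30$. Since $B$ grows exponentially, $|b|/B$ attains a positive maximum on $[0,\infty)$. We normalize the maximum to be $1$. As $B$ is increasing, \eqref{S} and \eqref{m} give
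\begin{equation}\label{E}
|p|\le(w+E)B,\qquad E=\big((1+k/\sqrt2)\Psi-1\big)w+k\eta.
\end{equation}

We claim that $E<0$ in the ignition layer. There $\theta\le1/28$ for small $\delta$, by \eqref{layer}. So Lemma \ref{L:barrier} gives
\[
E\le k\Big(\eta-\frac{w}{100(1+k)}\Big).
\]
By Lemma \ref{L:high}, $k\le C_0$. By \eqref{layer}, $\eta/w=O(\delta)$. The claim follows for all $\delta$ below a bound that does not depend on $\lambda$.

Beyond the layer, $\chi=h\cZ(T)$ and $hu\le\min\{T,h\}$. So $\chi u\le\theta$, by \eqref{stab} and the choice of $\mu$. Since $\Psi\le1$, we have $E\le k(w/\sqrt2+\eta)<ku$. In both regions, therefore,
\begin{equation}\label{chiE}
\chi E<k\theta\qquad(s>0).
\end{equation}

The maximum is not attained at $s=0$, where $|b|=|p|/w<B$ by \eqref{E}. At a maximum point $s>0$ we have $|b|=B$ and $|b|'=B'=k\theta B$. But \eqref{b} and \eqref{E} give
\[
|b|'\le-\chi w|b|+\chi|p|\le\chi EB,
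\]
contradicting \eqref{chiE}.
\end{proof}

For the rate \eqref{arr}, we have $\min\{T,h\}\cZ(T)\le hZ/\sigma$ and $\cZ\le Z/\sigma^2$. Condition \eqref{stab} thus holds if $hZ\le\sigma$ and $\Ti\le\sigma h/30$.

\subsection{Low ignition temperature}

In the second stable regime, the diffusivities need not be small and $\cZ$ is unrestricted.

\begin{theorem}\label{T:low}
Fix $F_0$, $h\in(0,1)$, $\eps\in(0,1)$ and $d>0$. There is $\tau_0>0$ such that all fronts are spectrally stable when $\Ti\le\tau_0$ and $\delta\le\tau_0\Ti$.
\end{theorem}

\begin{proof}
Consider any sequence of fronts with $\Ti\to0$ and $\delta/\Ti\to0$. We show that its members are eventually spectrally stable.

Lemma \ref{L:speed}(2) with $T_1=2\Ti$ gives $a\to0$. So $f$, $\varrho$ and $\cZ\omega$ tend to zero uniformly. By Lemma \ref{L:speed}(3), the ignition layer $[0,s_\delta]$ shrinks to the origin. Since $y(0)=(1+d\varrho(0))^{-1}$ and $T'\le aF(1)$, we have $y\to1$ and $T\to0$ on compact sets. Thus $\omega/a$ converges boundedly to $F_0(0)$ on $(0,\infty)$. From $T'=hA_1\omega+(1-h)A_\eps\omega$ and $\eps>0$, we obtain $T'/a\to F_0(0)$ uniformly on $[0,s_\delta]$. Consequently
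\[
\int_0^{s_\delta}ayF_0(T)H_\delta'(T)\,ds=\int\frac{yF_0(T)}{T'/a}\,dH_\delta(T)\longrightarrow1.
\]

Let $H^{\pm3/4}_\alpha=e^{\alpha s}H^{\pm3/4}(\R)$. Functions in $H^{3/4}$ are H\"older continuous. So multiplication by $V$ converges, in the operator norm from $H^{3/4}_\alpha$ to $H^{-3/4}_\alpha$, to $p\mapsto p(0)\delta_0$, where $\delta_0$ is the Dirac mass.

For $D\in\{1,\eps,d\}$ and $\re\lambda\ge-\alpha/4$, the multiplier \eqref{symbol} is bounded by $C(1+l^2+|\lambda|)^{-1}$. Hence $G_D\colon H^{-3/4}_\alpha\to H^{3/4}_\alpha$ is bounded, with norm tending to zero as $|\lambda|\to\infty$. It follows that the eigenvalues in this half-plane are uniformly bounded. It also follows that $\cB(\lambda)$ converges in norm on $H^{-3/4}_\alpha$, uniformly in $\lambda$, to a rank-one perturbation of the identity with determinant
\[
\Delta(\lambda)=1-\frac h{\sqrt{1+4\lambda}}-\frac{1-h}{\sqrt{1+4\eps\lambda}}.
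\]
If $\re\lambda\ge0$ and $\lambda\ne0$, both square roots have modulus greater than $1$, so $\Delta(\lambda)\ne0$. Also $\Delta(0)=0$ and $\Delta'(0)=2h+2(1-h)\eps>0$.

By \eqref{res}, the resolvents converge in norm away from the zeros of $\Delta$. The limit is $\cG$ plus $\Delta^{-1}$ times an analytic family of rank-one operators. Eventually, then, the Riesz projection for a small disk about $0$ has rank one, and $\{\re\lambda\ge0\}$ contains no spectrum outside this disk. The eigenvalue in the disk is $0$.
\end{proof}

\subsection{Large Zeldovich number}

Assume now that $0\le d\le\eps<1$, which corresponds to $\Le\ge\Le_*$. Put $D_1=1$, $D_2=\eps$, and
\[
n_1=h(1-d),\qquad n_2=(1-h)(1-d/\eps),\qquad \ell=1-n_1-n_2.
\]
If $\eps=0$, we set $n_2=0$ and omit the terms with index $2$. These three numbers are nonnegative. The identity
\begin{equation}\label{split}
G_D(\lambda+\partial_s-d\partial_s^2)=\frac dD+\Big(1-\frac dD\Big)S_D
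\end{equation}
has the counterpart $A_D(1-d\partial_s)=d/D+(1-d/D)A_D$. Thus, with $U_i=A_{D_i}\eta$, $w_i=U_i'$ and $U=U_1$,
\[
T=\ell\eta+n_1U_1+n_2U_2,\qquad \eta\le T\le U,\qquad U-U'=\eta.
\]
The quantity that detects instability is
\[
K=\inf_{s>0}\,n_1U\cZ(T).
\]
We first show that the fuel burns within a bounded distance when $K\ge2$. Let $I(s)=\int_{-\infty}^s\eta$.

\begin{lemma}\label{L:width}
If $K\ge2$, there is $s_1>0$ such that $I\le2U$ on $(-\infty,s_1]$ and
\[
y(s_1+L)\le e^{-(L-80)/21}\qquad\text{for }L\ge80.
\]
\end{lemma}

\begin{proof}
Let $s_1\in(0,\infty]$ be the first point where $f=U/10$. We have
\[
\int_{-\infty}^sU=I+U,\qquad I=\int_{-\infty}^sz+d\eta.
\]
For $s\le0$, $I=d\eta<2U$. Suppose that $I=2U$ for the first time at some $s\le s_1$. Up to that point $\int U\le3U$, so $z\le\int f\le\frac3{10}U$ and $\int z\le\frac9{10}U$. This gives $I\le\frac{19}{10}U$, a contradiction. Hence $I<2U$ up to $s_1$. Since $I$ is unbounded, $s_1$ is finite.

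For $s>0$, $(\log f)'\ge\cZ T'\ge KU'/U$. So for $s\ge s_1$,
\[
f\ge\frac{U^2}{10U(s_1)}\ge\frac U{10}.
\]
As long as $f<1/20$, we therefore have $U<1/2$ and $y>1/2$. By Lemma \ref{L:rate}, $f\le\varrho+\varrho^2$, and then $\varrho/(1+\varrho)\ge f/4$. Thus
\[
U'=y-A_1y\ge\frac{y\varrho}{1+\varrho}\ge\frac f8\ge\frac{U^2}{80U(s_1)}.
\]
This inequality cannot hold on all of $[s_1,s_1+80]$, since $U$ would blow up. Hence $f\ge1/20$ and $\varrho\ge1/21$ on $[s_1+80,\infty)$.
\end{proof}

\begin{lemma}\label{L:sub}
If $\eps=0$, let $M=1$. Otherwise assume $\Ti+2\delta\le1/2$ and let $M=\max\{1,\max_{[1/2,1]}\cZ\}$. If $K\ge10^5(1+\log M)$, then $\cL$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
By \eqref{split}, a number $\lambda>0$ is an eigenvalue if there is a nonzero $q\in L^2(\R)$ with
\begin{equation}\label{nonlocal}
(\lambda+\partial_s-d\partial_s^2+f)q=V\Big(\ell q+\sum_in_iS_{D_i}q\Big).
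\end{equation}
The corresponding eigenfunction decays at least like $e^s$ at $-\infty$, so it lies in $L^2_\alpha$.

Write \eqref{nonlocal} as $q=\cK(\lambda)q$ by inverting the operator on the left. On $L^2(\R)$, $\cK(\lambda)$ is compact and depends continuously on $\lambda>0$, and $\|\cK(\lambda)\|\le\|V\|_\infty/\lambda$. It preserves positivity by \eqref{S}. Suppose that, for one $\lambda>0$, a nonzero $q\ge0$ satisfies \eqref{nonlocal} with $\le$ in place of equality. Then $q\le\cK(\lambda)q$, so $\cK(\lambda)$ has spectral radius at least $1$. By continuity, the spectral radius equals $1$ at some $\lambda'\ge\lambda$. By the Krein--Rutman theorem, $\lambda'$ is an eigenvalue of $\cL$. It remains to construct such a subsolution.

\emph{Choice of constants.} Let
\[
L=309+42\log M,\qquad \lambda=\frac1{4(L+3)},\qquad s_2=s_1+L,\qquad y_2=y(s_2).
\]
Then $K\ge80/\lambda$, and Lemma \ref{L:width} gives $y_2\le\lambda/(32M)$. We claim that
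\begin{equation}\label{far}
(n_1+n_2)y_2\le\frac{n_1\lambda}{32},\qquad g\le2\omega\ \text{ on }[s_2,\infty).
\end{equation}
If $\eps=0$, this holds because $n_2=0$ and $g=\omega$. Otherwise, the first inequality follows from $n_1M\ge K\ge1$. For $s\ge s_2$ we have $1-T\le y\le1/(2M)$. Hence $\varrho\le aF(1)\le e^{1/2}f$, which gives the second.

\emph{The test function.} Let $\beta_0\in(0,\lambda]$ solve $\beta_0+d\beta_0^2=\lambda$. Let $\beta(s)$ equal $\beta_0$ for $s\le s_2$ and $-\beta_0$ for $s\ge s_2+1$, and be linear in between. Set
\[
\psi=\exp\int_0^s\beta,\qquad q=g\psi.
\]
From $g'-dg''+fg=VT'$ and $dg'=g-\omega$, we obtain
\[
(\lambda+\partial_s-d\partial_s^2+f)q=\psi\big(VT'+(\lambda-\beta-d\beta^2-d\beta')g+2\beta\omega\big).
\]
The coefficient of $g$ vanishes for $s<s_2$ and is at most $4\lambda$ for $s>s_2$. By \eqref{far}, the right side is at most $\psi(VT'+10\lambda\omega)$. Now $T'=\ell g+\sum n_iw_i$ and $V\ge\cZ\omega$, while $V=\omega=0$ for $s\le0$. Since $K\lambda^2/8\ge10\lambda$, it suffices to prove that
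\begin{equation}\label{gain}
\sum_in_i\big(\psi^{-1}S_{D_i}q-w_i\big)\ge\frac{\lambda^2}8\,n_1U.
\end{equation}

\emph{Proof of \eqref{gain}.} Let $\nu_i$ and $m_i$ be the values of $\nu$ and $m$ for $D=D_i$. The number $\beta_i=\nu_i/D_i$ solves $\beta_i+D_i\beta_i^2=\lambda$. Since $D_i\ge d$, we have $\beta_i\le\beta_0$. Since $\lambda\le1/12$, we also have $0\le m_i\le1$ and $m_1\ge\lambda^2/2$.

Consider the first integral in \eqref{S}. With $\bar s=\max\{s,s_2\}$,
\[
e^{-\beta_i\tau}\frac{\psi(s+\tau)}{\psi(s)}\ge1-2\lambda(s+\tau-\bar s)_+.
\]
So this integral contributes at least $(1+m_i)(w_i-2\lambda J_i)$ to $\psi^{-1}S_{D_i}q$, where
\[
J_i=e^{-(\bar s-s)/D_i}\int_0^\infty\frac\tau{D_i}e^{-\tau/D_i}g(\bar s+\tau)\,d\tau
\le\tfrac12e^{-(\bar s-s)}y_2\le y_2U(s).
\]
The last step uses $U'\le U$ and $U(\bar s)\ge1/2$.

The second integral in \eqref{S} is nonnegative, and we keep it only for $i=1$. We have $\beta_1+\beta\le2\lambda$ everywhere, and $\beta_1+\beta\le0$ beyond $s_2+1$. Using $e^{-x}\ge1-x$ and Lemma \ref{L:width}, we find that its contribution is at least
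\[
m_1\big(\eta-2\lambda I(\min\{s,s_2+1\})\big)\ge m_1\big(\eta-2\lambda(L+3)U\big)=m_1(\eta-U/2).
\]
Since $w_1+\eta=U$, the left side of \eqref{gain} is at least
\[
\big(n_1m_1/2-4\lambda(n_1+n_2)y_2\big)U.
\]
Now \eqref{gain} follows from $m_1\ge\lambda^2/2$ and \eqref{far}.
\end{proof}

\begin{theorem}\label{T:unstable}
\begin{enumerate}
\item Let $0\le d\le\eps<1$, $\Ti+2\delta\le1/2$, and $M=\max\{1,\max_{[1/2,1]}\cZ\}$. If
\[
h(1-d)\min_{[\Ti,1]}T\cZ(T)\ge10^5(1+\log M),
\]
then every front has a positive eigenvalue.
\item If $\max\{\Ti,hT\}\,\cZ(T)\ge10^5$ on $[\Ti,1]$, there is $\eps_0>0$ such that every front with $0\le\eps\le\eps_0$ and $0\le d\le\eps_0$ has an eigenvalue with positive real part.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{L:sub} and $U\ge T$. For (2), first let $\eps=d=0$. Then $n_1U=hu\ge\max\{\Ti,hT\}$ for $s>0$, so Lemma \ref{L:sub} applies with $M=1$. Lemmas \ref{L:exist} and \ref{L:limit} complete the proof.
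\end{proof}

For the rate \eqref{arr}, $\cZ\ge\sigma Z$ on $[0,1]$ and $\cZ\le4Z$ on $[1/2,1]$. So part (2) applies if $\sigma\Ti Z\ge10^5$. Part (1) applies to all $d\le\eps$ at once if
\[
h(1-\eps)\sigma\Ti Z\ge10^5\big(1+\log(1+4Z)\big),
\]
and hence for all large $Z$.

\section{Convective instability}

We pass to the nonlinear problem by the route used in \cite{GLM1,GLM2}. Let $\xi=x-ct$, and let $\|\cdot\|_0$ be the norm of $H^1(\R)$ or of $BUC(\R)$. Put $\|W\|_\alpha=\|e^{\alpha c\xi}W\|_0$.

Theorem 3.14 of \cite{GLS} concerns systems $W_t=\mathcal DW_{xx}+\mathcal R(W)$, with $\mathcal D\ge0$ diagonal and $\mathcal R\in C^3$, and a front $\widehat W$ that tends to $0$ at $\xi=-\infty$. It applies under the following hypotheses.
\begin{enumerate}
\item The front approaches its limits at exponential rates larger than $\alpha c>0$.
\item In the weighted $L^2$ space, the essential spectrum lies in a half-plane $\re\lambda\le-\kappa<0$, and the front is spectrally stable.
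\item There is a splitting $W=(W_1,W_2)$ with $\mathcal R(W_1,0)=0$.
\item In the unweighted spaces, the $W_1$ block of the linearization at $W=0$ generates a bounded semigroup, and the $W_2$ block has spectrum in a half-plane $\re\lambda\le-\kappa<0$.
\end{enumerate}
Its conclusion is the one stated below, with $W_1$ in the role of $(u,v)$ and $W_2$ in the role of $y$.

\begin{theorem}\label{T:nl}
Let $\widehat W$ be a front of \eqref{sys} in the regime of Theorem \ref{T:stable} or Theorem \ref{T:low}, and let $\alpha>0$ be small. There are $C,\kappa,\rho_0>0$ with the following property. If the initial data $W^0$ satisfy
\[
\rho:=\|W^0-\widehat W\|_0+\|W^0-\widehat W\|_\alpha\le\rho_0,
\]
then the solution is global and has the form $\widehat W(\xi-\xi_0(t))+(\tilde u,\tilde v,\tilde y)$. For some $\xi_*\in\R$ and all $t\ge0$,
\begin{gather*}
\|(\tilde u,\tilde v,\tilde y)\|_\alpha+\|\tilde y\|_0+|\xi_0(t)-\xi_*|\le C\rho e^{-\kappa t},\\
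\|\tilde u\|_0+\|\tilde v\|_0\le C\rho.
\end{gather*}
\end{theorem}

\begin{proof}
Take $W_1=(u-1,v-1)$ and $W_2=y$. The reaction term is smooth and vanishes when $y=0$. The two diagonal blocks at the burnt state are
\[
\operatorname{diag}(1,\eps)\partial_\xi^2+c\partial_\xi,\qquad d\partial_\xi^2+c\partial_\xi-F(1).
\]
This verifies (3) and (4). By \eqref{ode}, the front approaches both limits exponentially, so (1) holds for small $\alpha$. Hypothesis (2) follows from Section 4.1 and Theorem \ref{T:stable} or \ref{T:low}.
\end{proof}

\section{Discussion and conclusion}

Two kinds of behavior were found numerically in \cite{GLM2} at $\Le=\Le_*$: fronts with an unstable eigenvalue, and fronts whose instability is only convective. We have proved that both occur in the full model. The second occurs for every thermal diffusivity and every Lewis number. The first occurs for every thermal diffusivity when $\Le\ge\Le_*$, and for every Lewis number when the thermal diffusivity is small.

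For small $\epsilon$, the results also identify the scale of the stability threshold. Take the Arrhenius rate with $\Ti=\sigma h/30$ and small $\delta$. The fronts are spectrally stable for $hZ\le\sigma$ and unstable for $hZ\ge3\cdot10^6\sigma^{-2}$. Neither bound depends on $h$ or $\Le$. The transition thus takes place at $Z$ of order $\gamma/(\gamma-1)$, and stable fronts exist at arbitrarily large $Z$ when $\gamma$ is close to $1$.

The results have limitations. The constants are not sharp, and $10^5$ is far above the thresholds computed in \cite{GLM2}. The smallness conditions on $\eps$, $d$ and $\delta$, and on $\Ti$ in Theorem \ref{T:low}, are not explicit. In particular, we do not verify the individual parameter sets with $\eps=0.1$ and $Z=4,5,6$ computed there. It remains open to locate the exact stability boundary, and to decide what happens at large $Z$ when $\Le<\Le_*$ and $\epsilon$ is fixed.

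\end{document}
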